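# Two bridges suffice: a short proof of the Arzhantseva–Guba–Guyot theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a free group of rank $m$ and $R$ a normal subgroup such that $F/R$ maps onto $\mathbb Z$. Arzhantseva, Guba and Guyot proved an explicit lower bound for the growth rate of $F/R'$, and deduced that $m$-generated amenable groups can have growth rate arbitrarily close to $2m-1$. We give a shorter proof of a stronger bound. It rests on one observation: every cyclic word can be cut into an ascending bridge and a descending bridge.

## 1. Introduction

Let $F$ be the free group on a set $A$ of $m\ge 2$ generators, and put $q=2m-1$. Throughout, $R$ is a normal subgroup of $F$ contained in the kernel of an epimorphism $\phi\colon F\to\mathbb Z$. Let $\rho=\rho(R)$ be the length of a shortest nontrivial element of $R$, with $\rho=\infty$ if $R=1$. Such an element is cyclically reduced, since $R$ is normal. Put $R'=[R,R]$, and let
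$$\omega=\omega(F/R')=\lim_{n\to\infty}|B(n)|^{1/n},$$
where $B(n)$ is the ball of radius $n$ in $F/R'$ with respect to $A$. Always $1\le\omega\le q$.

### Known results

The following is the main theorem of [1]. (For $m=1$ its bound is $0$, so assuming $m\ge2$ loses nothing.)

**Theorem A** (Arzhantseva–Guba–Guyot [1, Theorem 1]). *Let $C=\max\{\phi(x):x\in A^{\pm1}\}$. If an integer $k\ge4$ satisfies $\rho\ge Ck(2k-3)+2k-1$, then*
$$\omega\ \ge\ (2m-1)\left(\frac{4m(m-1)^2}{(2m-1)^4}\right)^{1/k}.$$

For fixed $m$ this gives $q-\omega=O(\sqrt{C/\rho})$. It implies that there are $m$-generated amenable groups with growth rate arbitrarily close to $2m-1$, answering a question of de la Harpe [7, VI.C 62].

The proof in [1] is the simplest I know of in the literature. It counts self-avoiding paths in the Cayley graph of $F/R$, built from blocks on which $\phi$ is positive. It needs two estimates.

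1. The blocks are counted by two exchange arguments, which control the first and last letters while preserving the sign condition on $\phi$.
2. The ranges of $\phi$ along different blocks can overlap. Collisions are therefore excluded by weighing the gain along many whole blocks against the loss along two partial blocks. This is the source of $C$ and of the quadratic condition on $k$.

The convergence $\omega\to q$ for bounded $C$ can also be deduced from the locality theorem of Grimmett and Li [5] for connective constants. That route is longer, since it uses the Hammersley–Welsh decomposition of a walk into an unbounded number of bridges and an estimate for integer partitions.

### What is new

**Theorem 1.** *For every integer $N$ with $4\le N\le\rho$,*
$$\omega\ \ge\ q\,(q^3N^2)^{-1/N}.$$

This implies Theorem A with its exact constants. It gives $q-\omega=O(\log\rho/\rho)$, with no dependence on $\phi$.

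The proof needs neither estimate above. Our blocks occupy disjoint ranges of $\phi$, so they cannot collide. We also never have to count words subject to a sign condition directly, because *every* short cyclically reduced word splits into two blocks. Section 2 contains the whole proof of Theorems 1 and A, and uses no outside result.

Section 3 recovers the applications in [1]. Section 4 is a supplement: one more count shows that $q-\omega$ is in fact exponentially small in $\rho$.

**Credit.** The use of self-avoiding paths is from [1]. Step 1 below is the easy half of the standard description of $F/R'$ by flows [2, Lemma 1], which [1] quotes and we prove. Bridges and their concatenation are due to Hammersley and Welsh [6]. The new ingredient is the cut in Step 3. It is in the spirit of the cycle lemma [3], and for a word $w$ with $\phi(w)=0$ it is the familiar cut of a closed walk at a lowest and a highest point.

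## 2. The proof

Each word over $A^{\pm1}$ labels a path starting at $1$ in the Cayley graph of $F/R$. Call the word *simple* if this path repeats no vertex, that is, if no nonempty subword represents an element of $R$. Reduced words shorter than $\rho$ are simple. Subwords and inverses of simple words are simple.

Since $\phi(R)=0$, each vertex $g$ has a well-defined *height* $\phi(g)$. A *bridge* is a simple word, possibly empty, all of whose prefixes and suffixes have $\phi\ge0$. Thus its path starts at its minimum height and ends at its maximum height. Let $b_j$ be the number of bridges of length $j$.

### Proof of Theorem 1

**Step 1. Distinct simple words represent distinct elements of $F/R'$.**

Let $f(w)$ be the formal sum of the edges on the path of $w$, with a minus sign for an edge traversed backwards. Free reduction does not change $f(w)$. For $r\in R$ the path of $r$ is closed, so $f(rw)=f(r)+f(w)$. Hence $f$ restricts to a homomorphism from $R$ to an abelian group. So $f$ vanishes on $R'$ and is constant on each coset of $R'$. A simple word $w$ is recovered from $f(w)$ by starting at $1$ and following the directed edges.

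**Step 2. Stacking bridges gives $b_j\le\omega^{j+1}$.**

Fix a letter $a\in A^{\pm1}$ with $\phi(a)>0$. If $u_1,\dots,u_t$ are bridges of length $j$, then $u_1a\,u_2a\cdots u_ta$ is simple. Indeed, each $u_i$ is simple, and every vertex after an inserted $a$ is strictly higher than every vertex before it. By Step 1, $b_j^{\,t}\le|B(t(j+1))|$. Take $t$-th roots and let $t\to\infty$.

**Step 3. Cutting a cyclic word into two bridges.**

Put $n=N-2$, and let $w$ be a cyclically reduced word of length $n$. All its cyclic shifts are simple, since $n<\rho$. Write $w$ around a circle, and cut the circle into two arcs $u$ and $v$, either of which may be empty, so that $\phi(u)$ is as large as possible.

No prefix or suffix of $u$ has $\phi<0$, since moving it to $v$ would increase $\phi(u)$. No prefix or suffix of $v$ has $\phi>0$, since moving it to $u$ would increase $\phi(u)$. So $u$ and $v^{-1}$ are bridges.

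The word $w$ is one of the $n$ cyclic shifts of $uv$. There are at least $q^{n-1}$ words $w$, because every reduced word of length $n-1$ extends to one: the last letter must avoid at most two of the $2m\ge4$ letters. By Step 2,
$$q^{n-1}\ \le\ n\sum_{j=0}^{n}b_j\,b_{n-j}\ \le\ n(n+1)\,\omega^{n+2}.\tag{1}$$
Hence $q^{N-3}\le N^2\omega^N$, which is the theorem. ∎

### Proof of Theorem A

Take $N=2k(k-1)$. Since $C\ge1$, we have $\rho\ge 2k^2-k-1\ge N$. For $k\ge4$ we have $2k\le2^{k-1}$ and $k-1\le 3^{k-3}\le q^{k-3}$, so
$$q^3N^2\le(2q)^{2k-2}=(2q)^{N/k}.$$
Theorem 1 gives $\omega\ge q\,(1/(2q))^{1/k}$. This suffices, because
$$\frac{4m(m-1)^2}{(2m-1)^4}=\frac{(q^2-1)(q-1)}{2q^4}<\frac1{2q}.\qquad∎$$

## 3. Amenable groups

The following contains Theorems 2 and 3 of [1]. Here the homomorphism onto $\mathbb Z$ may also vary with $i$.

**Corollary 2.** *Let $R_1,R_2,\dots$ be normal subgroups of $F$ such that each $F/R_i$ maps onto $\mathbb Z$ and $\rho(R_i)\to\infty$. Then $\omega(F/R_i')\to2m-1$.*

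*In particular, there are $m$-generated amenable groups with growth rate arbitrarily close to $2m-1$. They can be found among abelian-by-nilpotent groups, and among virtually metabelian groups.*

*Proof.* The first claim follows from Theorem 1, since $(q^3N^2)^{-1/N}\to1$. The condition $\rho(R_i)\to\infty$ holds for every descending chain with trivial intersection, because balls in $F$ are finite.

For the examples we use, as in [1], the classical facts that free groups are residually nilpotent and residually finite. If $R_i=\gamma_{i+1}(F)$ runs through the lower central series, then $F/R_i'$ is abelian-by-nilpotent. If $R_i=M_i'$, where $(M_i)$ is a descending chain of finite-index normal subgroups with trivial intersection, then $F/R_i'$ is virtually metabelian. In both cases the $R_i$ intersect trivially and lie in $F'$, so the first claim applies. The groups $F/R_i'$ are virtually solvable, hence amenable. ∎

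## 4. Supplement: the gap is exponentially small

Step 3 used $n<\rho$ only to know that all cyclic shifts of $w$ are simple. This remains true for many words of exponentially greater length.

**Theorem 3.** *If $R\ne1$, then*
$$\frac{q^{-4\rho-3}}{4\rho+4}\ \le\ q-\omega\ \le\ \rho\,q^{2-\rho/4}\ln q .$$

*Proof of the upper bound.* Put $x=q^{\rho/4-1}$. It suffices to show that $\omega\ge q^{1-\rho/x}$, since $1-q^{-y}\le y\ln q$ for all $y$. This is trivial if $x\le\rho$. So assume $x>\rho$, which forces $\rho>4$. Put $n=\lfloor x\rfloor$ and $r=\lfloor(\rho-1)/2\rfloor$. Then $n\ge4$ and $n^2\le q^{\rho/2-2}\le q^{r-1}$.

Call a cyclically reduced word of length $n$ *bad* if one of its cyclic shifts is not simple. A bad word has a cyclic shift with a prefix $p\in R$ of some length $\ell$, where $\rho\le\ell\le n$. Since $2r<\rho$, distinct reduced words of length $r$ represent distinct elements of $F/R$. So the last $r$ letters of $p$ are determined by its earlier letters. Choosing the shift, the length $\ell$ and the other $n-r$ letters, we find that the number of bad words is at most
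$$n^2(q+1)q^{n-r-1}\le(q+1)q^{n-2}.$$

There are at least $(q+1)q^{n-2}(q-1)$ cyclically reduced words of length $n$. So at least $(q+1)(q-2)q^{n-2}\ge q^{n-1}$ of them are not bad. The cut in Step 3 applies to each of these, and therefore (1) holds for this $n$. As $n(n+1)\le qx^2=q^{\rho/2-1}$ and $\rho>4$, we get
$$\omega^{n+2}\ge q^{n-\rho/2}\ge q^{n+2-\rho}.$$
Since $n+2\ge x$, it follows that $\omega\ge q^{1-\rho/x}$.

*Proof of the lower bound.* This is a standard forbidden-word count. Take $s\in R$ of length $\rho$ and a generator $c\in A$ that does not commute with $s$. Two noncommuting elements of a free group freely generate a subgroup of rank two, so $[s,csc^{-1}]$ is a nontrivial element of $R'$. It has a cyclically reduced conjugate $z$ of length $L\le4\rho+4$.

A geodesic word for $F/R'$ is reduced and contains neither $z$ nor $z^{-1}$. These two words begin with different letters, so at least one of them can follow any given letter without cancellation. Thus each nonempty geodesic word has at most $q^L-1$ geodesic extensions by $L$ letters, and $\omega^L\le q^L-1$. Hence
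$$1\le q^L-\omega^L\le Lq^{L-1}(q-\omega),$$
which gives the bound. ∎

**Example.** Let $m=2$. Theorem 3 gives $\omega>2.999$ whenever $\rho\ge48$, while Theorem A needs $\rho>9\cdot10^7$ for this conclusion.

Elkasapy and Thom [4] proved that the $d$-th derived subgroup of the free group of rank two satisfies $\rho(F^{(d)})\ge3^d$. Taking $R=F^{(4)}$ in Theorem 3 shows that the $2$-generator free solvable group of derived length $5$ has growth rate greater than $2.999999$. In [1], the bound $2.999$ is stated for derived length $15$.
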